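\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{remark*}{Remark}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tur\'an numbers of Multiple Trees and General Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic Erd\H{o}s--S\'os theorem for forests. Let \(F\) be a forest whose largest component has \(t\) vertices, and whose components have smaller colour classes of total size \(\beta\). For large \(n\), the Tur\'an number \(\ex(n,F)\) is \((1+o(1))\max\{\beta,t/2\}n\) whenever \(\max\{\beta,t/2\}/\sqrt{|F|}\to\infty\), with no restriction on the shape of the components. Outside this range other constructions compete. We show that the best of them is asymptotically optimal if no vertex has very many non-leaf neighbours, and is within a factor \(4/3+o(1)\) of optimal for every large forest. As a consequence, we determine asymptotically the Tur\'an number of \(k\) disjoint copies of an arbitrary tree \(T\), as \(k+|T|\to\infty\).
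\end{abstract}

\maketitle

\section{Introduction}
We write \(|G|\) and \(e(G)\) for the numbers of vertices and edges of a graph \(G\), and \(k\cdot G\) for \(k\) disjoint copies of \(G\). Forbidden forests have no isolated vertices. The colour classes of a tree are called \(A\) and \(B\), where \(|A|\le|B|\). For a forest \(F\), the same letters denote the unions of these classes over the components. We put \(\beta(F)=|A|\), and let \(t(F)\) be the largest order of a component. A vertex is \emph{inner} if it is not a leaf, and \(J(F)\) is the largest number of inner neighbours of any vertex. Finally, \(x_+=\max\{x,0\}\).

The Tur\'an number \(\ex(n,F)\) is the largest number of edges in an \(n\)-vertex graph containing no copy of \(F\). It grows at most linearly precisely when \(F\) has no cycle, and the basic problem is then to find the coefficient of \(n\). Erd\H{o}s and Gallai \cite{EG} did this for paths and matchings. For a tree on \(t\) vertices the coefficient is \((t-2)/2\). This was the Erd\H{o}s--S\'os Conjecture, proved in 2026 by GPT-6 Astra (see \cite{AB,RS}).

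For disconnected forests the answer depends on the shape of the components. Brandt \cite{Brandt} showed that matchings have the largest Tur\'an numbers among forests with a given number of edges, and Gorgol \cite{Gorgol} gave general bounds for disjoint copies of a connected graph. Bushaw and Kettle \cite{BK} solved the problem, for large \(n\), for multiple copies of a path and (given Erd\H{o}s--S\'os) for forests in which every component has equal colour classes. Lidick\'y, Liu and Palmer \cite{LLP} did the same for linear forests and star forests. Later work has concentrated on smaller \(n\) and on other particular families; see, e.g., \cite{YZ}. We know of no earlier asymptotically sharp bound even for two copies of an arbitrary tree.

Here we allow arbitrary components. Section \ref{sec:hubs} gives a construction with \(c(F)n-O(1)\) edges, for an explicit \(c(F)\ge\max\{\beta(F),t(F)/2\}-1\). In Section \ref{sec:few} we prove that every forest satisfies
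\[
\ex(n,F)\le\max\left\{(1+\eps)\beta(F),\ (1+\eps)\frac{t(F)}2,\ L(\eps)\sqrt{|F|}\right\}n
\]
for large \(n\). Section \ref{sec:many} deals with the range in which the last term matters, and gives an asymptotic formula for \(\ex(n,k\cdot T)\) for every tree \(T\).

Unlike those of \cite{BK,LLP}, our results are not exact: the relative error tends to zero as the forest grows. For one class of forests, described at the end of the paper, we find the coefficient only up to a factor \(4/3+o(1)\).

\section{Hubs and Cliques}\label{sec:hubs}

\subsection{The construction}
An \emph{\(m\)-separator} of a forest \(F\) is an independent set \(X\) such that every component of \(F-X\) has at most \(m\) vertices. Let \(\sigma_F(m)\) be the least size of an \(m\)-separator, and define
\[
c(F)=\max_{1\le m<t(F)}\left(\sigma_F(m)-1+\frac{m-1}{2}\right).
\]

\begin{prop}\label{lower}
For every forest \(F\), \(\ex(n,F)\ge c(F)n-O_F(1)\).
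\end{prop}
\begin{proof}
Join an independent set \(S\) of \(\sigma_F(m)-1\) vertices to as many disjoint copies of \(K_m\) as possible. In a copy of \(F\), the vertices lying in \(S\) would form an \(m\)-separator, and there are too few of them.
\end{proof}

This construction is modelled on those of \cite{BK,Gorgol,LLP}. Since \(\sigma_F(1)=\beta(F)\), the choices \(m=1\) and \(m=t(F)-1\) give \(c(F)\ge\beta(F)-1\) and \(c(F)\ge t(F)/2-1\). We shall also use that
\begin{equation}\label{stair}
\sigma_F(m)\le\left(c(F)+2-\frac m2\right)_+\qquad\text{for all }m\ge1.
\end{equation}

\subsection{Models}
A \emph{host} is a non-empty graph \(H\), together with a set \(S\) of further vertices and a neighbourhood \(N_S(v)\subseteq S\) for each \(v\in V(H)\). We write \(d_S(v)=|N_S(v)|\), while \(d(v)\) is the degree within \(H\).

A \emph{model} of a forest \(F\) consists of an independent set \(X\subseteq V(F)\), whose members are called \emph{hubs}, and a map \(V(F)\setminus X\to V(H)\) with two properties:
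\begin{itemize}
\item its restriction to each component of \(F-X\) is an embedding;
\item for each hub \(x\), all neighbours of \(x\) have the same image, called the \emph{anchor} of \(x\).
\end{itemize}
Images of different components may overlap. The model is \emph{realisable} if the hubs can be sent to distinct vertices of \(S\), each adjacent to the corresponding anchor.

\begin{lem}\label{host}
Let \(F\) be a forest and \(\rho>0\). If \(\ex(n,F)\ge(\rho+2)n\) for infinitely many \(n\), then there is a host with \(e(H)+\sum_v d_S(v)\ge\rho|H|\) in which \(F\) has no realisable model.
\end{lem}
\begin{proof}
Put \(N=|F|\), and choose \(1=\gamma_0>\gamma_1>\dots>\gamma_{2N}>0\), each sufficiently small in terms of its predecessor and \(N\). Let \(n\) be large, and let \(G\) be an \(F\)-free graph with \(n\) vertices and at least \((\rho+2)n\) edges. It has no subgraph of minimum degree at least \(N\), so \(e(G)\le Nn\). Hence for some \(i\), the vertices with degrees in \([\gamma_{i+1}n,\gamma_in)\) meet at most \(n\) edges. Let \(S\) consist of the vertices of degree at least \(\gamma_in\), so that \(|S|\le2N/\gamma_i\). Let \(H_0\) be induced by those of degree less than \(\gamma_{i+1}n\).

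A \emph{pattern} is a graph on at most \(N\) vertices, each labelled by a subset of \(S\). In a copy of a pattern in \(H_0\), the labels must be the neighbourhoods in \(S\). For every pattern which does not have \(N\) disjoint copies in \(H_0\), delete the vertices of a maximal family of disjoint copies, and call the remaining graph \(H\). The number of deleted vertices is bounded in terms of \(N\) and \(\gamma_i\), so they meet at most \(n/2\) edges. As \(S\) spans at most \(n/2\) edges, \(e(H)+\sum_v d_S(v)\ge\rho n\).

Every pattern occurring in \(H\) has \(N\) disjoint copies in \(H_0\). Given a realisable model, we could therefore replace the images of the components of \(F-X\), one at a time, by pairwise disjoint copies with the same labels. This would give a copy of \(F\) in \(G\).
\end{proof}

Models can be assembled from parts. Suppose that the two colour classes of a tree \(T\) are assigned to two sets \(Z,Y\subseteq V(H)\); we call the set assigned to a vertex its \emph{side}. Let \(X\subseteq V(T)\) be independent. Suppose that each component \(R\) of \(T-X\) has models mapping \(V(R)\cap N(X)\) into the correct sides, and that the image of any one vertex of \(V(R)\cap N(X)\) can be prescribed within its side. Working outwards from a vertex of \(X\), we can combine such models into a model of \(T\). Its hubs are \(X\) together with the hubs of the parts, and each \(x\in X\) has its anchor on the side opposite to its own. We call this \emph{gluing}.

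We also need the following standard fact, obtained by repeatedly cutting off a minimal rooted subtree with more than \(m\) vertices.

\begin{lem}\label{sep}
Every tree \(T\) has a set \(Q\) of at most \(|T|/(m+1)\) vertices such that each component of \(T-Q\) has at most \(m\) vertices.
\end{lem}

\subsection{The structure of a counterexample}\label{sec:setup}
In all the proofs below, \(1/\eps\) is an integer which is at least \(100\), and \(\eta=\eps^{17}\). We call \(C\) \emph{admissible} if it is a positive multiple of \(\eta^{-2}\), and we then define integers
\[
E=\eps C,\qquad D=\eps^3C,\qquad M=\eps^7C.
\]
Throughout, we suppose for a contradiction that \(C\) is admissible and
\begin{equation}\label{counter}
\begin{gathered}
\beta(F)\le C,\qquad t(F)\le2C,\\
\ex(n,F)\ge(1+9\eps)Cn\quad\text{for infinitely many }n.
\end{gathered}
\end{equation}
Take the host given by Lemma \ref{host} with \(\rho=C+8E\). Every vertex has \(d_S(v)<C\), for otherwise we could take \(A\) as the set of hubs and map all of \(B\) to \(v\). Define
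\[
s(v)=E\left(\left\lfloor\frac{d_S(v)}E\right\rfloor-1\right)_+,\qquad \delta(v)=C-s(v).
\]
Thus \(s\) takes at most \(1/\eps\) values, \(\delta(v)\ge2E\), and \(e(H)\ge\sum_v(\delta(v)+6E)\). Call \(v\) \emph{rich} if \(s(v)>0\), and \emph{poor} otherwise. A rich vertex has \(d_S(v)\ge s(v)+E\).

We now perform two operations for as long as possible. If \(d(v)<\delta(v)+5E\), we delete \(v\). If \(v\) has some, but fewer than \(M\), neighbours with a given value of \(s\), we delete the edges to them. The quantity \(e(H)-\sum_v(\delta(v)+5E)\) is initially at least \(E|H|\). The first operation increases it, and the second decreases it by less than \(M|H|/\eps<E|H|\) in total, where \(|H|\) is the initial order. So we are left with a host, still called \(H\), in which
\begin{equation}\label{dense}
e(H)\ge\sum_v\bigl(\delta(v)+5E\bigr)\qquad\text{and}\qquad d(v)\ge\delta(v)+5E\ \text{ for all }v.
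\end{equation}

A \emph{site} is a pair \((Z,Y)\) of non-empty vertex sets, not necessarily disjoint, such that \(s\) is constant on each and every vertex of either set has at least \(M\) neighbours in the other. A tree on at most \(M\) vertices embeds greedily in a site, respecting sides, with the image of any one vertex prescribed. Because the second operation is no longer possible, every edge of \(H\) joins the two sides of some site. Most edges lie in sites with additional uniformity.

\begin{lem}\label{sites}
Partition \(V(H)\) into at most \(4/\eps^2\) classes, with \(s\) constant on each. Then all but at most \(E|H|\) edges join the two sides of a site in which each side lies within a single class.
\end{lem}
\begin{proof}
For each pair of classes, possibly equal, take the graph of edges between them and repeatedly remove vertices of degree less than \(M\). What remains is empty or forms a site. At most \(4M|H|/\eps^2\le E|H|\) edges are lost altogether.
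\end{proof}

Call a model \emph{\((\kappa,r)\)-fair} if all its anchors are rich and, for every \(j\ge0\), at most \(\kappa j+r\) hubs have an anchor \(v\) with \(s(v)\le j\). Both parameters add when we take disjoint unions of forests. A \((1,E)\)-fair model is realisable: treat the hubs greedily in increasing order of \(s\) at their anchors, using \(d_S(v)\ge s(v)+E\). So to refute \eqref{counter}, it suffices to find a \((1,E)\)-fair model of \(F\).

\section{Forests with Few Large Components}\label{sec:few}

\subsection{An Erd\H{o}s--S\'os theorem for forests}
The main result of this section places no condition on the forest.

\begin{thm}\label{main}
For every \(\eps>0\) there is an \(L\) such that, for every forest \(F\) and all sufficiently large \(n\),
\[
\ex(n,F)\le\max\left\{(1+\eps)\beta(F),\ (1+\eps)\frac{t(F)}2,\ L\sqrt{|F|}\right\}n.
\]
\end{thm}

Up to the factor \(1+\eps\), the first two terms are attained by a complete bipartite graph and by a union of disjoint cliques. A term of order \(\sqrt{|F|}\) is also needed: if \(F=k\cdot K_{1,2k-1}\), then \(\beta(F)=t(F)/2=k\) and \(|F|=2k^2\), but \(c(F)=2k-2\).

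We deduce the theorem from the following statement about the host of Section \ref{sec:setup}. It says that a tree needs only a share of \(S\) proportional to its smaller colour class.

\begin{prop}\label{few}
Let \(F'\) be a union of components of \(F\), at most \(\eta C\) of which have more than \(M\) vertices. Then \(F'\) has a \((\beta(F')/C,E/2)\)-fair model.
\end{prop}

The only substantial result we quote is the Erd\H{o}s--S\'os Theorem \cite{AB,RS}.

\begin{thm}\label{ES}
A graph of average degree greater than \(t-2\) contains every tree on \(t\) vertices.
\end{thm}

It follows that the set \(P\) of poor vertices spans at most \(C|P|\) edges. Otherwise every component of \(F\) would embed in \(H\), giving a model with no hubs. In particular, by \eqref{dense}, some vertex is rich.

\begin{remark*}
Creating a gap in the degree sequence, cutting a tree into small parts, and embedding these while avoiding a given set are ideas of Ajtai, Koml\'os, Simonovits and Szemer\'edi, developed in \cite{HKPSSS}. Lemma \ref{avoid} plays the role of the avoiding sets used there. We do not need the regularity lemma or a sparse decomposition.
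\end{remark*}

\subsection{Embedding lemmas}
We first show that a small set cannot trap many vertices.

\begin{lem}\label{trap}
If \(U\subseteq V(H)\) and \(|U|\le2C\), then at most \(4C/\eps^2\) vertices outside \(U\) have fewer than \(E\) neighbours outside \(U\).
\end{lem}
\begin{proof}
Otherwise there is a set \(Z\) of more than \(4C^2/E\) such vertices with common values \(s\) and \(\delta\). Each has at least \(\delta+4E\) neighbours in \(U\). Repeatedly delete vertices of \(U\) with fewer than \(2C\) remaining neighbours in \(Z\), and vertices of \(Z\) which have lost at least \(E\) neighbours in \(U\). Deletions of the first kind remove at most \(4C^2\) edges, so at most \(4C^2/E\) vertices of \(Z\) are deleted. We obtain a non-empty bipartite graph \((Z',U')\) with degrees at least \(\delta\) in \(Z'\) and at least \(2C\) in \(U'\).

Take any \(X\subseteq A\) of size \(\min\{\beta(F),s\}\). Each component of \(F-X\) has at most \(\delta\) vertices in \(A\), and at most \(2C\) in all. So it embeds greedily, with \(A\) going to \(U'\) and \(B\) to \(Z'\), from any starting vertex. Gluing gives a model of \(F\) with at most \(s\) hubs, all anchored in \(Z'\). This model is realisable, a contradiction.
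\end{proof}

\begin{lem}\label{avoid}
Let \(W\subseteq U\subseteq V(H)\), where \(|U|\le2C\), \(|W|\ge D\), and every vertex of \(W\) has at least \(E\) neighbours outside \(U\). Then every rooted tree on at most \(M\) vertices has an embedding which avoids \(U\setminus W\), sends the root to \(W\), and sends no vertex at odd distance from the root to \(W\).
\end{lem}
\begin{proof}
Form a bipartite graph \(\Gamma\) whose classes are copies of \(W\cup(V(H)\setminus U)\) and \(V(H)\setminus U\), with adjacency as in \(H\). Repeatedly delete vertices of degree less than \(M\). If a vertex of \(W\) survives, we embed greedily from it, never using two copies of one vertex of \(H\).

Otherwise the set \(R\) of deleted vertices contains \(W\). At most \(M|R|\) edges of \(\Gamma\) meet \(R\), so \(|R|\ge DE/M=C/\eps^3\). For the same reason, at most \(2M|R|/E\le|R|/2\) members of \(R\) have degree at least \(E\) in \(\Gamma\). The others represent at least \(|R|/4>4C/\eps^2\) vertices outside \(U\), each with fewer than \(E\) neighbours outside \(U\). This contradicts Lemma \ref{trap}.
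\end{proof}

Call a rich vertex \(z\) \emph{good} if, for every integer \(0\le r\le\delta(z)\), it has at least \(r+2E\) neighbours of degree at least \(\min\{2\delta(z)-2r,C\}+3E\). The other rich vertices are \emph{bad}.

\begin{lem}\label{good}
There is a site \((Z,Y)\) in which every vertex of \(Z\) is good.
\end{lem}
\begin{proof}
For each bad \(z\), take an \(r\) for which the condition fails, and put \(\tau_z=\min\{2\delta(z)-2r,C\}+3E\). Let \(z\) give weight \(2\) to each edge \(zy\) with \(d(y)\ge\tau_z\), and weight \(\tau_z/d(z)\) to each of its other edges. In total it gives at most \(2r+4E+\tau_z\le2\delta(z)+7E\).

Poor vertices have degree at least \(C+5E\), so an edge from a bad vertex to a poor one receives \(2\). An edge \(zy\) between bad vertices either receives \(2\) from one end, or receives
\[
\frac{\tau_z}{d(z)}+\frac{\tau_y}{d(y)}>\frac{d(y)}{d(z)}+\frac{d(z)}{d(y)}\ge2.
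\]
The poor vertices span at most \(\sum_{v\in P}\delta(v)\) edges. Hence at most \(\sum_v(\delta(v)+7E/2)\) edges have no good end, and by \eqref{dense} more than \(E|H|\) edges have one. Now apply Lemma \ref{sites}, classifying vertices by \(s\) and by whether they are good.
\end{proof}

A \emph{bush} is a tree with a distinguished \emph{centre} whose removal leaves components of order at most \(M\). These are its \emph{branches}, and each is rooted at its neighbour of the centre. A vertex of a branch is \emph{odd} or \emph{even} according to its distance from the centre.

\begin{lem}\label{bush}
Let \(z\) be good and \(\delta=\delta(z)\). Suppose that the branches of a bush have \(\ell\le\min\{2\delta,C\}\) vertices in total, of which \(\alpha\le2\delta/3\) are odd. Then the bush embeds in \(H\) with its centre at \(z\).
\end{lem}
\begin{proof}
We may assume \(\alpha>0\). Order the branches by decreasing ratio of even to odd vertices. An initial segment with \(r\) odd vertices has at least \(r(\ell-\alpha)/\alpha\) even ones. So if \(\ell'\) vertices lie in the later branches, then
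\begin{equation}\label{order}
r+\ell'\le r+\ell\left(1-\frac r\alpha\right)\le\min\{2\delta-2r,C\}.
\end{equation}

Split the branches into consecutive batches, each with at most \(E\) odd vertices, and all but the last with more than \(E/2\). There are at most \(2/\eps\) batches. Let the \(i\)th have \(\alpha_i\) odd vertices, and put \(r_i=\sum_{j<i}\alpha_j\). List the neighbours of \(z\) by decreasing degree, and divide an initial part of this list into consecutive sets \(W_1,W_2,\dots\), with \(|W_i|=\alpha_i+D\). We have
\[
|W_1\cup\dots\cup W_i|\le r_i+E+2D/\eps<r_i+2E.
\]
As \(z\) is good, these sets exist, and the vertices of \(W_i\) have degree at least \(\min\{2\delta-2r_i,C\}+3E\).

Embed the branches one at a time, from the last batch to the first. For a branch in batch \(i\), apply Lemma \ref{avoid} with \(W\) the unused part of \(W_i\), and with \(U\) consisting of \(z\), all vertices already used, and \(W_1\cup\dots\cup W_i\). Only odd vertices of batch \(i\) have been placed in \(W_i\), so \(|W|\ge D\). By \eqref{order}, \(|U|\le\min\{2\delta-2r_i,C\}+2E\), so each vertex of \(W\) has at least \(E\) neighbours outside \(U\), as required.
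\end{proof}

\subsection{Sharing the hubs}
\begin{proof}[Proof of Proposition \ref{few}]
Components on at most \(M\) vertices embed greedily in \(H\). Let \(T\) be any other component, and let \(a\) be the size of its class \(A\). Since \(10\eps^{-7}\eta C\le E/2\), it is enough to find an \((a/C,10\eps^{-7})\)-fair model of \(T\).

Take \(Q\) from Lemma \ref{sep} with \(m=M\), so that \(|Q|\le2\eps^{-7}\). Each \(q\in Q\) is the centre of a bush, whose branches are the components of \(T-Q\) having \(q\) as their only neighbour. Let \(\ell_A\) and \(\ell_B\) be the total orders of the branches at centres in \(A\) and in \(B\) respectively. Then \(\ell_A+\ell_B\le2C\).

We shall choose a colour class \(\Lambda\) of \(T\) and a site \((Z,Y)\) with \(Z\) rich, and assign \(\Lambda\) to \(Z\). Let \(X_0\) consist of \(Q\setminus\Lambda\) and of the neighbours of \(Q\cap\Lambda\) which lie in no branch. This set misses \(\Lambda\), so it is independent. Also \(|X_0|\le3|Q|\), because deleting the branches and contracting the other components of \(T-Q\) leaves a tree with fewer than \(2|Q|\) edges.

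Every component of \(T-X_0\) either has at most \(M\) vertices, and so embeds in the site, or is a bush with centre in \(Q\cap\Lambda\). In such a bush only the centre can have a neighbour in \(X_0\). By gluing, it suffices to model each of these bushes with its centre at an arbitrary \(z\in Z\), so that together they are \((a/C,2|Q|)\)-fair. Note that we may \emph{cut} any branch at the cost of one hub anchored at \(z\): make its root a hub, send the children of the root to \(z\), and embed their subtrees greedily.

If \(a\le2C/3\), we use the site given by Lemma \ref{good}. If \(a>2C/3\), we use a site in which \(s\) takes on \(Z\) its maximum value over \(H\). Write \(s\) and \(\delta\) for the values on \(Z\).

\underline{Case 1:} \(a\le2C/3\) and \(\ell_A>\delta\). Take \(\Lambda=B\), and consider a bush with \(p\) branches. Give the branches weights in \([0,1]\) with maximum sum, subject to the weighted numbers of vertices and of odd vertices each being at most \(\delta/C\) times their totals. The maximum is at least \(p\delta/C\). As there are two constraints, it is attained with at most two fractional weights. Keep the branches of weight one. They have at most
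\[
\frac\delta C(2C-\delta)\le\min\{2\delta,C\}
\]
vertices, of which at most \(\delta a/C\le2\delta/3\) are odd, so Lemma \ref{bush} applies. Cut the other branches, of which there are at most \(ps/C+2\). The roots of the branches are distinct vertices of \(A\), so over all bushes we use at most \(as/C+2|Q|\) hubs, all anchored in \(Z\).

\underline{Case 2:} \(a\le2C/3\) and \(\ell_A\le\delta\). Take \(\Lambda=A\). Consider a bush whose branches have \(\ell\le\delta\) vertices, \(a'\) of them in \(A\). Order the branches by decreasing proportion of vertices in \(A\), and embed them in turn. Suppose that \(x<\ell\) branch vertices have been embedded. If \(z\) has a set \(W\) of \(D\) unused neighbours of degree at least \(x+2E\), then Lemma \ref{avoid}, with \(U\) consisting of \(W\), \(z\) and the used vertices, embeds the next branch.

Otherwise \(z\) has at least \(\delta+5E-x-D\ge\ell-x\) unused neighbours \(v\) with \(d(v)<x+2E\). By \eqref{dense}, each has \(s(v)>C-x>0\). Give each remaining branch its own such \(v\), map all its vertices in \(B\) to \(v\), and make its vertices in \(A\) hubs. By the ordering, this uses at most
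\[
a'\left(1-\frac x\ell\right)\le\frac{a'}C(C-x)
\]
hubs, each anchored at a vertex with \(s(v)>C-x\). So the model of this bush is \((a'/C,0)\)-fair, and the numbers \(a'\) sum to at most \(a\).

\underline{Case 3:} \(a>2C/3\). Now \(H\) has minimum degree at least \(\delta+5E\). In each bush with centre in \(\Lambda\), keep branches in increasing order of size until they have at least \(\delta\) vertices in total or none remain. These embed greedily, and we cut the rest. It remains to choose \(\Lambda\) so that there are at most \(as/C\) cuts.

Suppose that for \(\Lambda=B\) a one-vertex branch is cut. Then its bush keeps \(\delta\) branches, so there are at most \(a-\delta\le as/C\) cuts in all. If this does not happen, then \(\Lambda=B\) gives at most \((\ell_B-\delta)_+/2\) cuts, while \(\Lambda=A\) gives at most \((\ell_A-\delta)_+\). The smaller of these numbers is at most \((2C-2\delta)/3\le as/C\).
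\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let \(g=\max\{\beta(F),t(F)/2,\eta^{-3}\sqrt{|F|}\}\), and take an admissible \(C\) with \(g\le C\le(1+\eps)g\). At most \(|F|/M\le\eta C\) components have more than \(M\) vertices, so Proposition \ref{few} refutes \eqref{counter}. Hence \(\ex(n,F)\le(1+11\eps)gn\) for large \(n\), and we rescale \(\eps\).
\end{proof}

\section{Forests with Many Components}\label{sec:many}

\subsection{Intermediate cliques}
When \(F\) has many large components, the best construction may use both a large set \(S\) and large cliques, and we need the full definition of \(c(F)\).

\begin{thm}\label{general}
For every \(\eps>0\) there are \(\eta>0\) and \(c_0\) with the following property. Let \(F\) be a forest with \(c=c(F)\ge c_0\), and let \(n\) be sufficiently large. Then \(\ex(n,F)\le(4/3+\eps)cn\). Moreover,
\[
\ex(n,F)\le(1+\eps)cn
\]
if either of the following holds:
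\begin{enumerate}
\item[(i)] at most \(\eta c\) components have more than \(\eta c\) vertices;
\item[(ii)] \(J(F)\le\eta c\).
\end{enumerate}
\end{thm}

We return to the host of Section \ref{sec:setup}. Until the end of the proof of Proposition \ref{many}, \(F'\) is a union of components of \(F\) with \(J(F')\le\eta C\), and \(\kappa\in[0,1]\) satisfies
\begin{equation}\label{kappa}
\sigma_{F'}(m)\le\kappa\left(C-\frac m2\right)\qquad\text{for }1\le m\le2C.
\end{equation}
In particular \(\beta(F')\le\kappa C\).

\begin{prop}\label{many}
The forest \(F'\) has a \((\kappa,E/2)\)-fair model.
\end{prop}

A separator may meet both colour classes of a tree, while one side of our site may have few neighbours in \(S\). The next two lemmas limit the use made of that side.

\begin{lem}\label{trade}
Let \(1\le m\le2C\) and \(q\ge0\) be integers, and put \(h=\kappa(C-m/2)\). Then \(F'\) has an \(m\)-separator \(X\) with \(|X\cap B|\le q\) and \(|X|\le\max\{h,2h-q\}\).
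\end{lem}
\begin{proof}
Put \(\lambda=1-m/(2C)\), and let the component \(T_i\) have \(a_i\) vertices in \(A\). The \(\lceil\lambda a_i\rceil\) of these with largest degrees form an \(m\)-separator \(X_i'\) of \(T_i\), since their removal leaves at most \((1-\lambda)e(T_i)<m\) edges. Let \(X_i\) be a minimum \(m\)-separator of \(T_i\), equal to \(X_i'\) if possible, and let \(q_i=|X_i\cap B|\). Then \(\sum|X_i|\le h\), and \(|X_i|\le\lambda a_i\) whenever \(q_i>0\).

If \(\sum q_i\le q\), we are done. Otherwise let \(j\) be least with \(q_1+\dots+q_j>q\), and replace \(X_i\) by \(X_i'\) whenever \(i\ge j\) and \(q_i>0\). Put \(g_i=q_i\) for \(i<j\), \(g_j=q_j-1\), and \(g_i=0\) for \(i>j\). We claim that the set now used in \(T_i\) has size at most \(\lambda a_i+|X_i|-g_i\). This is trivial if \(q_i=0\). If \(q_i>0\) and \(i<j\), it follows from \(|X_i|\le\lambda a_i\). For a replaced set, it follows from \(|X_i|-g_i\ge1\). Since \(\lambda\sum a_i\le h\) and \(\sum g_i\ge q\), the total size is at most \(2h-q\).
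\end{proof}

\begin{lem}\label{minority}
Let \(1\le m\le2C\). There is a minimum \(m\)-separator \(X\) of \(F'\), and a choice of one colour class in each component, such that the chosen classes contain at most \(\kappa(C-m)_+\) vertices of \(X\).
\end{lem}
\begin{proof}
If \(m\le2C/3\), take any minimum separator and choose the classes meeting it least. They contain at most \(\kappa(C-m/2)/2\le\kappa(C-m)\) of its vertices.

Suppose that \(m>2C/3\). By Lemma \ref{sep}, a component on at most \(2m\) vertices has an \(m\)-separator of size at most one, and we choose a class missing it. By \eqref{kappa}, there are at most \(\kappa(C-m)_+\) other components. It suffices to show that each such \(T\) has a minimum \(m\)-separator with at most one vertex in some class.

This is clear if \(\sigma_T(m)\le2\), so suppose not. As \(|T|<3m\), Lemma \ref{sep} gives vertices \(u,v\) such that all components of \(T-\{u,v\}\) have at most \(m\) vertices. These two vertices must be adjacent. So a minimum separator \(X\) misses one of them, say \(v\). Replace \(X\) by the neighbours of \(v\) in those components of \(T-v\) which meet \(X\). The new set is no larger, and lies in one class. After its removal, the component of \(v\) lies within a component of \(T-X\), and every other component lies within one of \(T-\{u,v\}\).
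\end{proof}

A tree with \(a\) vertices in \(A\) has fewer than \(2a\) inner vertices, since after rooting it in \(A\) every inner vertex of \(B\) has a child. Hence at most \(2C/M=2\eps^{-7}\) components of \(F'\) have more than \(M\) inner vertices. We call these components \emph{long}.

\begin{lem}\label{refine}
Let \(X\) be an \(m\)-separator of \(F'\), where \(m\ge M\). There is an \(m\)-separator \(X^*\) with \(|X^*\setminus X|\le E/2-1\) such that each component of \(F'-X^*\) contains at most \(M\) inner vertices of \(F'\). If \(X\) lies in a specified colour class of each component, we may require the same of \(X^*\).
\end{lem}
\begin{proof}
We alter \(X\) only in the long components. In such a tree \(T\), take \(Q\) from Lemma \ref{sep} with parameter \(M\). Starting with \(\Phi=Q\), repeatedly add to \(\Phi\) any path of length at most three joining different components of \(T[\Phi]\). Each step adds at most two vertices and reduces the number of components, so finally \(|\Phi|\le3|Q|\le6\eps^{-7}\le M\). If a class is specified, first add its vertices in \(\Phi\) to \(X\).

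Now retain only those members of \(X\) which are in \(\Phi\) or are leaves adjacent to \(\Phi\), and add every inner vertex outside \(\Phi\) with a neighbour in \(\Phi\setminus X\). By the choice of \(\Phi\), an added vertex has only one neighbour in \(\Phi\), and no two added vertices are adjacent. So the new set \(X^*\) is independent.

A component of \(T-X^*\) which meets \(\Phi\) lies within a component of \(T-X\), and has all its inner vertices in \(\Phi\). Every other component has at most \(M\) vertices. In total we have added at most \(12\eps^{-14}(\eta C+1)\le E/2-1\) vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Put \(b(v)=2\delta(v)+4E\). Apply Lemma \ref{sites}, classifying vertices by \(s(v)\) and \(\lfloor\min\{d(v),3C\}/E\rfloor\). By \eqref{dense}, more than \(\frac12\sum_vb(v)\) edges lie in the resulting sites, whereas
\[
\sum_{zy\in E(H)}\left(\frac{b(z)}{d(z)}+\frac{b(y)}{d(y)}\right)=\sum_vb(v).
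\]
So one of these sites \((Z,Y)\) has an edge \(zy\), with \(z\in Z\) and \(y\in Y\), for which
\begin{equation}\label{pair}
\frac{b(z)}{d(z)}+\frac{b(y)}{d(y)}<2.
\end{equation}
In particular,
\begin{equation}\label{maxdeg}
\max\{d(z),d(y)\}>\delta(z)+\delta(y)+4E.
\end{equation}
Every vertex of \(Z\) has degree at least \(\min\{d(z),3C\}-E\), and similarly for \(Y\). We may assume that \(s(z)\ge s(y)\).

Suppose first that \(z\) is poor. By \eqref{maxdeg}, all degrees on one side exceed \(2C\). Each component which is not long embeds in \(H\), with \(A\) assigned to this side: embed its inner vertices in the site, then its at most \(C\) leaves in \(A\), and finally its leaves in \(B\). Proposition \ref{few} deals with the long components. So we may assume that \(z\) is rich.

Suppose next that \(F'\) has at least \(\delta(z)\) leaves in \(A\). Make every vertex of \(A\) a hub except for \(\delta(z)\) of these leaves. Map \(B\) to \(z\), and these leaves to distinct neighbours of \(z\). There are at most \(\kappa C-\delta(z)\le\kappa s(z)\) hubs, as required. So we may also assume that \(A\) contains fewer than \(\delta(z)\) leaves.

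We now find an \(m\ge M\), an \(m\)-separator \(X\), and an assignment of the colour classes of each component to \(Z\) and \(Y\), such that:
\begin{enumerate}
\item[(a)] each class \(A\) is assigned to a side whose degrees are all at least \(m\);
\item[(b)] \(|X|\le\kappa s(z)\), and at most \(\lceil\kappa s(y)\rceil\) vertices of \(X\) are assigned to \(Z\).
\end{enumerate}

\underline{Case 1:} \(d(y)\ge d(z)\). Take \(m=\delta(z)+\delta(y)\) and assign \(A\) to \(Y\), so that (a) follows from \eqref{maxdeg}. Lemma \ref{trade}, with \(q=\lceil\kappa s(y)\rceil\) and \(h=\kappa(s(z)+s(y))/2\), gives (b).

\underline{Case 2:} \(d(z)\ge b(y)\). Take \(m=2\delta(y)\) and assign \(A\) to \(Z\). A minimum \(m\)-separator has at most \(\kappa s(y)\) vertices.

\underline{Case 3:} \(d(y)<d(z)<b(y)\). Then \(d(y)>b(z)\), since otherwise the left side of \eqref{pair} is at least \(d(y)/d(z)+d(z)/d(y)\ge2\). Take \(m=\max\{2\delta(z),\delta(y)\}\). By \eqref{dense}, \(d(z)>d(y)\ge m+4E\), so (a) holds for every assignment. Apply Lemma \ref{minority}, and assign the chosen classes to \(Z\). As \(C-m/2\le s(z)\) and \(C-m\le s(y)\), we have (b).

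Take \(X^*\) from Lemma \ref{refine}. If \(y\) is poor, then no vertex of \(X\) is assigned to \(Z\), and we require the same of \(X^*\). Each component of \(F'-X^*\) can now be embedded as follows; those without inner vertices are single vertices or edges, and present no difficulty. First embed its inner vertices in the site, with any one image prescribed. Next embed its leaves in \(A\), which is possible because all degrees in \(Z\cup Y\) are at least \(\delta(z)+5E\). Finally embed its leaves in \(B\), using (a).

Gluing gives a model with hub set \(X^*\) and only rich anchors. It has at most \(\kappa s(z)+E/2\) hubs. Those assigned to \(Y\) are anchored in \(Z\), and the others, of which there are at most \(\kappa s(y)+E/2\), are anchored in \(Y\). So it is \((\kappa,E/2)\)-fair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In each case we refute \eqref{counter} for a suitable \(C\); the result follows for large \(c\) on rescaling \(\eps\). Let \(C\) first be the least admissible number which is at least \(c+2\). Under (i), Proposition \ref{few} applies to \(F\). Under (ii), Proposition \ref{many} applies to \(F\) with \(\kappa=1\), by \eqref{stair}.

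For general \(F\), let \(C\) be the least admissible number which is at least \(\frac43(c+2)\). Let \(F_1\) consist of the components \(T\) with \(J(T)>\eta C\), and \(F_2\) of the rest. Every tree has \(J(T)\le\beta(T)\), so \(F_1\) has at most \(1/\eta\le\eta C\) components. By Proposition \ref{few}, it has an \((x,E/2)\)-fair model, where \(x=\beta(F_1)/C\).

For \(1\le m\le2C\), put \(w=\max\{x,m/(2C)\}\). Using \eqref{stair} and \(\sigma_{F_2}(m)\le\beta(F)-\beta(F_1)\), we obtain
\[
\sigma_{F_2}(m)\le\left(\tfrac34-w\right)_+C\le(1-w)^2C\le(1-x)\left(C-\frac m2\right).
\]
So Proposition \ref{many} gives a \((1-x,E/2)\)-fair model of \(F_2\). Together these form a \((1,E)\)-fair model of \(F\).
\end{proof}

\subsection{Multiple trees}
For copies of a single tree, one of the two conditions of Theorem \ref{general} always holds, and \(c(F)\) takes a simple asymptotic form.

\begin{thm}\label{copies}
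Let \(T\) be a tree on \(t\) vertices whose smaller colour class has \(a\) vertices, and let \(d\) be the least degree in that class. Put
\[
g=\max\left\{k+\frac t2,\ ka+\frac d2\right\}.
\]
For every \(\eps>0\), if \(k+t\) is sufficiently large in terms of \(\eps\), then for all sufficiently large \(n\),
\[
(1-\eps)gn\le\ex(n,k\cdot T)\le(1+\eps)gn.
\]
\end{thm}

The first term comes from \(k-1\) vertices joined to disjoint copies of \(K_{t-1}\), as in \cite{Gorgol}. The second comes from \(ka-1\) vertices joined to disjoint cliques of order \(\max\{1,d-a+1\}\).

\begin{proof}
Write \(c=c(k\cdot T)\). Let \(e_j\) be the number of edges left after deleting from \(T\) the \(j\) vertices of \(A\) with largest degrees. This is a convex function of \(j\), with \(e_0=t-1\) and \(e_{a-1}=d\). If \(\sigma_T(m)=j+1\), then \(m\le e_j\). Hence
\[
c\le\max_{0\le j\le a-1}\left(k(j+1)+\frac{e_j}2\right)\le g.
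\]

Conversely, \(m=t-1\) gives \(c\ge k+t/2-2\). Any set of fewer than \(a\) vertices misses some vertex of \(A\) and at least \(d-a+1\) of its neighbours. So \(\sigma_T(m)=a\) for \(m=\max\{1,d-a+1\}\), which gives \(c\ge ka+d/2-1-\min\{a,d\}/2\). Since \(ad<t\le2g\), we conclude that \(g-2-\sqrt g\le c\le g\).

Finally, \(kJ(T)\le ka\le c+1\). So for large \(c\), either \(k\le\eta c\) or \(J(T)\le\eta c\). The result follows from Theorem \ref{general} and Proposition \ref{lower}.
\end{proof}

The only large forests for which we have not determined the coefficient of \(n\) asymptotically are those having both more than \(\eta c\) components of order greater than \(\eta c\), and a vertex with more than \(\eta c\) inner neighbours. For these, Theorem \ref{general} leaves a factor of \(4/3\). We expect that neither this factor nor the error \(\eps\) is needed.

\begin{conj}
For every forest \(F\), \(\ex(n,F)=c(F)n+O_F(1)\).
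\end{conj}

This holds for trees by Theorem \ref{ES}, and for the linear, star and equibipartite forests treated in \cite{BK,LLP}.

\end{document}
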